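\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bxi}{\bar\xi}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\ness}{\varrho_\infty}
\newcommand{\Zn}{\v{Z}nidari\v{c}}

\title{\bf Eigenmodes of the boundary driven XX chain with dephasing\\ and a closed form for its steady state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine the steady state of the XX spin chain with bulk dephasing and two Lindblad reservoirs, for every length and all positive coupling strengths. Its expansion in the driving was previously known to third order. The generator is similar to an open Hubbard chain with a triangular boundary term, and this chain commutes with a bi-local charge whose diagonal part depends on the particle number alone. For generic couplings the charge maps the parity even eigenmodes of the undriven chain to those of the driven chain. For all couplings it yields the steady state as an explicit finite sum and as a matrix product. We use the solution to answer two questions raised by \Zn. The steady state is an explicit function of the steady states of the classical open Symmetric Simple Exclusion Process (SSEP), and out of equilibrium its operator Schmidt rank across the bond $(\ell,\ell+1)$ is $4\min(\ell,N-\ell)$. For reservoir densities strictly between zero and one we further show that the probability of each configuration equals its SSEP value up to a uniform factor $1+O(1/N)$. The quantum chain therefore has the non-local density large deviations of the SSEP at any dephasing rate.
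\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Much of what is known about classical diffusive systems far from equilibrium was first learned from the open Symmetric Simple Exclusion Process (SSEP). Its steady state is a matrix product \cite{DEHP}, and from this one obtains the long range correlations and the non-local large deviation functional of the density \cite{DLS}. Boundary driven quantum chains have been solved as well, for instance when the Lindblad generator is quadratic in fermions \cite{Prosen08} and for the maximally driven XXZ chain \cite{Prosen11}, see \cite{Prosen15} for a review.

The standard quantum counterpart of the SSEP is the XX chain with dephasing. The density matrix of $N\geq2$ spins evolves by $\dot\varrho=\cL\varrho$ with
\begin{equation}\label{eq:lind}
\begin{split}
\cL&=-i[H,\,\cdot\,]+2\gamma\sum_{j=1}^N\cD[n_j]
+2\Gamma_a\left(\rho_a\cD[\sigma_1^+]+(1-\rho_a)\cD[\sigma_1^-]\right)\\
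&\quad+2\Gamma_b\left(\rho_b\cD[\sigma_N^+]+(1-\rho_b)\cD[\sigma_N^-]\right)\,,
\end{split}
\end{equation}
where
\begin{equation}
H=\sum_{j=1}^{N-1}\left(\sigma_j^+\sigma_{j+1}^-+\sigma_j^-\sigma_{j+1}^+\right)\,,\qquad
\cD[L]\varrho=L\varrho L^\dagger-\tfrac12\{L^\dagger L,\varrho\}\,.
\end{equation}
We write $\sigma^+=|1\rangle\langle0|$, $\sigma^-=|0\rangle\langle1|$, $n=\sigma^+\sigma^-$ and $\sigma^z=2n-1$. The dephasing rate $\gamma$ and the couplings $\Gamma_a,\Gamma_b$ are positive. The reservoirs have densities $\rho_a,\rho_b\in[0,1]$, and the driving is $\Delta=\rho_a-\rho_b$. The steady state $\ness$ is defined by $\cL\ness=0$ and $\tr\ness=1$.

\Zn{} showed that $\ness$ can be computed order by order in $\Delta$. He evaluated two orders in \cite{Z10} and three in \cite{Z11}, where the generator is $2\cL$ with the same $\gamma$ and $\Gamma_{\rm L,R}=\Gamma_{a,b}$. The state carries a diffusive current and is not Gaussian. It is a matrix product of dimension four at $\gamma=0$ \cite{Z10b}, but for $\gamma>0$ such a form is only an approximation \cite{Z11}. To our knowledge the full state has remained unknown. Two specific problems were left open in \cite{Z11}.
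\begin{enumerate}
\item The two- and three-point functions resemble those of the SSEP. Is this only due to a common hydrodynamic limit, or is there an exact map to a classical model?
\item Numerical solutions for $N\leq10$ led to the conjecture that the operator Schmidt rank of $\ness$ is $4\ell$ for a cut after $\ell\leq N/2$ sites.
\end{enumerate}
Later progress has mostly concerned the dynamics. Medvedyeva, Essler and Prosen identified $\cL$ with a Hubbard Hamiltonian at imaginary coupling \cite{MEP}. This has led to the Bethe ansatz for the two-point function of the open chain \cite{Alba}, to density profiles and current fluctuations on the infinite line \cite{IFS1,IFS2}, and to the diffusive eigenoperators of fourth order in the fermions on a ring \cite{EP}. The SSEP is known to emerge at strong dephasing \cite{CB,BBJ}. At finite $\gamma$ it was argued to describe the fluctuations on the hydrodynamic scale \cite{CGLP}.

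Here we solve for $\ness$ to all orders and settle both problems. The method is the one by which Frassek obtained the steady state of the open SSEP from a triangular XXX chain \cite{Frassek}. His observation is that the perturbation series for an eigenvector of a triangular Hamiltonian may be computed with any commuting operator. There is one for which all resolvents are numbers, so that only the powers of a single bi-local operator remain. The idea was developed for other classical processes in \cite{FGK,FG}, and the reduction to triangular form was carried over to the quantum exclusion process in \cite{FGKq}. We show that a charge of the required kind exists for \eqref{eq:lind}. Its bi-local part is a generator of the twisted Yangian that De La Rosa Gomez and MacKay found for the half-infinite Hubbard chain \cite{GM}. Figure~\ref{fig:tab} shows how the chains involved are related.

\begin{figure}[ht]
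\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|c|c|c}
&empty reservoirs&triangular chain&driven chain\\ \hline
generator&$\cH_0$&$\cH_\Delta$&$\cH$\\ \hline
eigenvectors&$\psi$&$\cU\psi$&$e^{\rho_b\eta}\,\cU\psi$\\ \hline
steady state&$1$&$\Psi=\cU1$&$F(\ness)=e^{\rho_b\eta}\,\Psi$
\end{tabular}
\caption{Three isospectral generators in the Grassmann representation $F$ of Section~\ref{sec:hub}. The map $e^{\rho_b\eta}$ is a product over sites, while $\cU$ is non-local.}
\label{fig:tab}
\end{figure}

Section~\ref{sec:tri} introduces the triangular Hubbard chain, the charge and the map $\cU$. In Section~\ref{sec:eval} we evaluate $\cU$ on the vacuum, which gives our main formulas \eqref{eq:ness} and \eqref{eq:mpo}. Section~\ref{sec:impl} contains the map to the SSEP, the proof of the rank conjecture and the limit of large $N$. We close with open questions in Section~\ref{sec:conc}. The Grassmann representation is derived in Appendix~\ref{app:grass} and uniqueness of the steady state is shown in Appendix~\ref{app:uni}.

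\section{The triangular Hubbard chain}\label{sec:tri}

This section relates the driven chain to the chain with empty reservoirs. We bring the generator to triangular form in Section~\ref{sec:hub}, construct the charge in Section~\ref{sec:charge} and deduce the map between eigenvectors in Section~\ref{sec:evs}. The couplings enter through
\begin{equation}\label{eq:par}
\epsilon=\frac1{2\gamma}\,,\qquad a=\epsilon\left(\Gamma_a+\frac1{\Gamma_a}\right)\,,\qquad b=\epsilon\left(\Gamma_b+\frac1{\Gamma_b}\right)\,,\qquad\Lambda=N-1+a+b\,,
\end{equation}
and through the effective distances to the right reservoir
\begin{equation}\label{eq:r}
r_j=N-j+b+\epsilon\Gamma_a\delta_{j,1}-\epsilon\Gamma_b\delta_{j,N}\,.
\end{equation}
Falling factorials are denoted by $[x]_k=x(x-1)\cdots(x-k+1)$. Note that $[\Lambda]_k>0$ for $0\leq k\leq N$.

\subsection{Grassmann representation}\label{sec:hub}

We use the Hubbard mapping of \cite{MEP} in the basis of normal ordered correlation functions, cf.~\cite{EP}. Let $c_j=\prod_{l<j}(1-2n_l)\,\sigma_j^-$ be the Jordan-Wigner fermions and let $\xi_j,\bxi_j$ be Grassmann variables with derivatives $\partial_j,\bar\partial_j$. To an operator $\varrho$ we assign
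\begin{equation}\label{eq:F}
F(\varrho)=\sum_{u,v\in\{0,1\}^N}\tr\Big(\varrho\prod_{j=1}^N(c_j^\dagger)^{u_j}c_j^{v_j}\Big)\prod_{j=1}^N\xi_j^{u_j}\bxi_j^{v_j}\,,
\end{equation}
with both products ordered by increasing $j$. The map $F$ is a linear bijection and the constant term of $F(\varrho)$ is $\tr\varrho$. We call $\varrho$ even if it commutes with the parity $\Pi=\prod_j(1-2n_j)$. Even operators correspond to polynomials of even degree, and we restrict to these throughout the main text.

The degree at site $j$ is measured by $d_j=\xi_j\partial_j+\bxi_j\bar\partial_j$, and $s_j=d_j(2-d_j)$ projects onto $d_j=1$. We set $d=\sum_jd_j$ and $d_{>j}=\sum_{l>j}d_l$. A polynomial with $d=2m$ is said to have \emph{level} $m$. The hopping operator is
\begin{equation}
T=\sum_{j=1}^{N-1}\left(T_j^++T_j^-\right)\,,\qquad T_j^+=\xi_{j+1}\partial_j-\bxi_{j+1}\bar\partial_j\,,\qquad T_j^-=\xi_j\partial_{j+1}-\bxi_j\bar\partial_{j+1}\,.
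\end{equation}
We also need the multiplication operators
\begin{equation}
\eta_j=\xi_j\bxi_j\,,\qquad\beta_j=\xi_j\bxi_{j+1}-\xi_{j+1}\bxi_j\,,
\end{equation}
which create a pair on a site and on a bond. Variables with an index outside $1,\ldots,N$ are zero, so that $\beta_0=\beta_N=0$. These operators commute with each other and obey
\begin{equation}\label{eq:alg}
\eta_j^2=0\,,\qquad\eta_j\beta_j=\eta_{j+1}\beta_j=0\,,\qquad\beta_j^2=2\eta_j\eta_{j+1}\,.
\end{equation}
The operator $T$ is a derivation with $T\xi_j=\xi_{j-1}+\xi_{j+1}$ and $T\bxi_j=-\bxi_{j-1}-\bxi_{j+1}$. Hence
\begin{equation}\label{eq:Tcom}
[T,\eta_j]=\beta_{j-1}-\beta_j\,,\qquad[T,\beta_j]=2(\eta_{j+1}-\eta_j)+\chi_j-\chi_{j+1}\,,
\end{equation}
where $\chi_j=\xi_{j-1}\bxi_{j+1}+\xi_{j+1}\bxi_{j-1}$ and the second relation is for $1\leq j<N$.

In Appendix~\ref{app:grass} we show that $F(\cL\varrho)=\cH F(\varrho)$ with
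\begin{equation}\label{eq:H}
\cH=\cH_0+2\Gamma_a\rho_a\eta_1+2\Gamma_b\rho_b\eta_N\,,\qquad
\cH_0=iT-\gamma\sum_{j=1}^Ns_j-\Gamma_ad_1-\Gamma_bd_N\,.
\end{equation}
After the substitution $\bxi_j\to(-1)^j\bxi_j$ the operator $\cH_0$ is an open Hubbard Hamiltonian with imaginary hopping. It preserves the level and describes two empty reservoirs. The total pair operator $\eta=\sum_j\eta_j$ commutes with $T$ and with each $s_j$, while $e^{-\rho\eta}d_je^{\rho\eta}=d_j+2\rho\eta_j$. One of the two source terms can therefore be removed,
\begin{equation}\label{eq:HD}
\cH_\Delta=e^{-\rho_b\eta}\,\cH\,e^{\rho_b\eta}=\cH_0+2\Gamma_a\Delta\,\eta_1\,.
\end{equation}
This is the triangular chain. Its off-diagonal part raises the level by one.

\subsection{A bi-local charge}\label{sec:charge}

We claim that $\cH_\Delta$ commutes with
\begin{equation}\label{eq:Q}
Q_\Delta=Q_0+\Delta\,\cC\,,\qquad Q_0=\frac d2\left(\frac d2-\Lambda-1\right)\,,\qquad
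\cC=\sum_{j=1}^N\eta_j\,(r_j-d_{>j})-i\epsilon\sum_{j=1}^{N-1}\beta_j\,.
\end{equation}
Up to conventions $\cC$ is the twisted Yangian generator of \cite{GM} for the right boundary, which is in turn built on the Yangian of Uglov and Korepin \cite{UK}. It is conserved on a half-infinite chain. On the finite chain its commutator with $\cH_0$ takes the simple form
\begin{equation}\label{eq:key}
[\cH_0,\cC]=-2\Gamma_a\,\eta_1\,(\Lambda-d)\,.
\end{equation}

To prove \eqref{eq:key} we start with the non-local term. From the definitions one has
\begin{equation}
[T,d_{>j}]=T_j^--T_j^+\,,\qquad\eta_jT_j^-=0\,,\qquad\eta_jT_j^+=\beta_jd_j\,,
\end{equation}
for $1\leq j<N$. Together with \eqref{eq:Tcom} this gives
\begin{equation}
\Big[T,\sum_j\eta_jd_{>j}\Big]=\sum_j(\beta_{j-1}-\beta_j)\,d_{>j}-\sum_j\beta_jd_j=-\sum_j\beta_j(d_j+d_{j+1})\,.
\end{equation}
For the local terms \eqref{eq:Tcom} gives $[T,\sum_jr_j\eta_j]=\sum_j(r_{j+1}-r_j)\beta_j$ and, as $\chi_1=\chi_N=0$, also $[T,\sum_j\beta_j]=2(\eta_N-\eta_1)$. Inserting \eqref{eq:r} we arrive at
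\begin{equation}\label{eq:c1}
[iT,\cC]=-i\sum_j\beta_j(1-d_j-d_{j+1})-i\epsilon\Gamma_a\beta_1-i\epsilon\Gamma_b\beta_{N-1}+2\epsilon(\eta_N-\eta_1)\,.
\end{equation}
Next consider the dephasing term. It commutes with all $\eta_j$ and $d_j$. Since $\beta_j$ raises $d_l$ by one for $l=j,j+1$, we have $[s_l,\beta_j]=\beta_j(1-2d_l)$ for these two values of $l$. With $2\gamma\epsilon=1$ it follows that
\begin{equation}\label{eq:c2}
\Big[-\gamma\sum_ls_l,\cC\Big]=i\sum_j\beta_j(1-d_j-d_{j+1})\,.
\end{equation}
Finally, using $\eta_1d_1=0$, the boundary terms contribute
\begin{equation}\label{eq:c3}
[-\Gamma_ad_1-\Gamma_bd_N,\cC]=-2\Gamma_a\eta_1(r_1-d)-2\Gamma_br_N\eta_N+i\epsilon\Gamma_a\beta_1+i\epsilon\Gamma_b\beta_{N-1}\,.
\end{equation}
All bond terms cancel in the sum of \eqref{eq:c1}, \eqref{eq:c2} and \eqref{eq:c3}. The terms with $\eta_N$ cancel because $r_N=\epsilon/\Gamma_b$. Those with $\eta_1$ add up to \eqref{eq:key} because $r_1+\epsilon/\Gamma_a=\Lambda$.

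We can now check $[\cH_\Delta,Q_\Delta]=0$ order by order in $\Delta$. At order zero it holds since $\cH_0$ preserves $d$. At first order it follows from \eqref{eq:key} and $[\eta_1,Q_0]=\eta_1(\Lambda-d)$. At second order we need $[\eta_1,\cC]=0$, which is true because $\cC$ does not contain $d_1$.

\subsection{Eigenvector construction}\label{sec:evs}

For a vector $\psi$ of level $m$ we define
\begin{equation}\label{eq:U}
\cU\psi=\sum_{k=0}^{N-m}\frac{\Delta^k}{k!\,[\Lambda-2m]_k}\,\cC^k\psi\,.
\end{equation}
Whenever the denominators are non-zero this map satisfies
\begin{equation}\label{eq:int}
\cH_\Delta\,\cU\psi=\cU\,\cH_0\psi\,.
\end{equation}

The proof uses the mechanism of \cite{Frassek}. On level $m$ the operator $Q_0$ equals the number $\lambda_m=m(m-\Lambda-1)$. Let $\psi_k$ have level $m+k$, with $\psi_0=\psi$. The sum $\sum_{k\geq0}\psi_k$ lies in the kernel of $Q_\Delta-\lambda_m$ if and only if
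\begin{equation}
(\lambda_m-\lambda_{m+k})\,\psi_k=k(\Lambda-2m-k+1)\,\psi_k=\Delta\,\cC\psi_{k-1}\,,\qquad1\leq k\leq N-m\,.
\end{equation}
Thus $\cU\psi$ is the only element of this kernel that equals $\psi$ up to terms of higher level. The vector $\cH_\Delta\,\cU\psi$ lies in the same kernel and equals $\cH_0\psi$ up to terms of higher level. It must then be $\cU\cH_0\psi$, which proves \eqref{eq:int}. No assumption on the spectrum of $\cH_0$ was needed.

A denominator in \eqref{eq:U} can vanish only if $a+b\in\{1,\ldots,N-1\}$. For all other couplings $\cU$ is defined on every level, and it is invertible because it is triangular with unit diagonal. Then $e^{\rho_b\eta}\,\cU$ maps all even eigenvectors and Jordan chains of $\cH_0$ to those of $\cH$. On level $m=0$ there is no exceptional case, since $[\Lambda]_k>0$.

\section{Evaluation of the transformed vacuum $\Psi$}\label{sec:eval}

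The constant polynomial $1$ represents the empty chain and is annihilated by $\cH_0$. From \eqref{eq:HD}, \eqref{eq:int} and the uniqueness shown in Appendix~\ref{app:uni} we conclude that
\begin{equation}\label{eq:Psi}
F(\ness)=e^{\rho_b\eta}\,\Psi\,,\qquad\Psi=\cU1=\sum_{k=0}^N\frac{\Delta^k}{[\Lambda]_k}\,\frac{\cC^k1}{k!}\,.
\end{equation}
We now evaluate this series. The answer is a sum over tilings of $\{1,\ldots,N\}$ by the four kinds of tiles listed in Figure~\ref{fig:tiles}. Each tile has an order and carries an operator. Apart from $\sigma^z$ these involve
\begin{equation}
\omega_j(\rho)=\rho\,n_j+(1-\rho)(1-n_j)\,,\qquad J_{j,l}=i^{\,l-j}\sigma_j^+\sigma_l^-+(-i)^{l-j}\sigma_j^-\sigma_l^+\,.
\end{equation}
The operator $J_{j,l}$ acts as the identity on the sites between $j$ and $l$, and $J_{j,j+1}$ is the particle current. With $K$ denoting the total order of a tiling, the steady state is
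\begin{equation}\label{eq:ness}
\ness=\sum_{\text{tilings}}\frac{\Delta^K}{[\Lambda]_K}\bigotimes_{\text{tiles}}O_{\text{tile}}\,.
\end{equation}
This holds for all $N\geq2$, all $\gamma,\Gamma_a,\Gamma_b>0$ and all $\rho_a,\rho_b\in[0,1]$. We prove it in Section~\ref{sec:coord} and rewrite it as a matrix product in Section~\ref{sec:mpo}.

\begin{figure}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|c|c|c|c}
tile&sites&order&operator $O_{\text{tile}}$&factor in $\Psi$\\ \hline
blank&$j$&$0$&$\omega_j(\rho_b)$&$1$\\ \hline
monomer&$j$&$1$&$(r_j-k_j)\,\sigma_j^z$&$(r_j-k_j)\,\eta_j$\\ \hline
dimer&$j,j+1$&$2$&$-\epsilon^2\sigma_j^z\sigma_{j+1}^z$&$-\epsilon^2\eta_j\eta_{j+1}$\\ \hline
string&$j,\ldots,l$ with $l>j$&$l-j$&$\epsilon^{\,l-j}J_{j,l}$&$(-i\epsilon)^{l-j}\beta_j\cdots\beta_{l-1}$
\end{tabular}
\caption{The tiles in \eqref{eq:ness}. The number $k_j$ is the total order of the tiles to the right of site $j$.}
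\label{fig:tiles}
\end{figure}

\subsection{Coordinate form}\label{sec:coord}

We build up the chain from its right end. Define
\begin{equation}\label{eq:Cj}
\cC_{N+1}=0\,,\qquad\cC_j=\cC_{j+1}+\eta_j(r_j-d_{>j})-i\epsilon\beta_j\,,\qquad\Phi_k^{(j)}=\frac{\cC_j^k\,1}{k!}\,,
\end{equation}
so that $\cC_1=\cC$, and put $\Phi^{(j)}_k=0$ for $k<0$. Fix $j$ and abbreviate $\phi_k=\Phi_k^{(j+1)}$. We will show that
\begin{equation}\label{eq:rec}
\Phi_k^{(j)}=\phi_k+\big[(r_j-k+1)\eta_j-i\epsilon\beta_j\big]\phi_{k-1}-\epsilon^2\eta_j\eta_{j+1}\,\phi_{k-2}\,.
\end{equation}
For $k=0$ both sides equal $1$. Assume \eqref{eq:rec} for $k-1$ and apply the three parts of $\cC_j$ in turn. The operator $\cC_{j+1}$ contains $d_l$ only for $l\geq j+2$, so it commutes with $\eta_j$, $\eta_{j+1}$ and $\beta_j$. Using $\cC_{j+1}\phi_{k-1}=k\phi_k$ we get
\begin{equation}
\cC_{j+1}\Phi_{k-1}^{(j)}=k\phi_k+(k-1)\big[(r_j-k+2)\eta_j-i\epsilon\beta_j\big]\phi_{k-1}-(k-2)\epsilon^2\eta_j\eta_{j+1}\phi_{k-2}\,.
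\end{equation}
For the other two parts the relations \eqref{eq:alg} and $d_{>j}\phi_{k-1}=2(k-1)\phi_{k-1}$ give
\begin{align}
\eta_j(r_j-d_{>j})\,\Phi_{k-1}^{(j)}&=(r_j-2k+2)\,\eta_j\phi_{k-1}\,,\\
-i\epsilon\beta_j\,\Phi_{k-1}^{(j)}&=-i\epsilon\beta_j\phi_{k-1}-2\epsilon^2\eta_j\eta_{j+1}\phi_{k-2}\,.
\end{align}
Since $(k-1)(r_j-k+2)+r_j-2k+2=k(r_j-k+1)$, the three contributions add up to $k$ times the right hand side of \eqref{eq:rec}. This completes the induction.

Iterating \eqref{eq:rec} amounts to choosing one of the factors $1$, $\eta_j$, $\beta_j$, $\eta_j\eta_{j+1}$ at each site. By \eqref{eq:alg} the product vanishes unless each $\eta_j\eta_{j+1}$ is followed by $1$, and each $\beta_j$ is followed by $1$ or $\beta_{j+1}$. The surviving choices are the tilings. Hence $\cC^k1/k!$ is the sum, over all tilings of total order $k$, of the product of the factors in the last column of Figure~\ref{fig:tiles}.

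It remains to return to spin operators. Every tile other than a blank is annihilated by $\eta_j$ for each of its sites $j$. Multiplication by $e^{\rho_b\eta}=\prod_j(1+\rho_b\eta_j)$ therefore only replaces the factor of a blank by $1+\rho_b\eta_j$. In Appendix~\ref{app:grass} we check that $F$ turns a tensor product of even operators on consecutive intervals into the product of their images, and that on a single tile
\begin{equation}\label{eq:dict}
F(\omega_j(\rho))=1+\rho\,\eta_j\,,\qquad F(\sigma_j^z)=\eta_j\,,\qquad F(J_{j,l})=(-i)^{l-j}\beta_j\cdots\beta_{l-1}\,.
\end{equation}
With this dictionary \eqref{eq:Psi} becomes \eqref{eq:ness}.

\subsection{Matrix product form}\label{sec:mpo}

The only non-local ingredients of \eqref{eq:ness} are the numbers $k_j$ and $[\Lambda]_K$. Both can be generated by an auxiliary space of polynomials in one variable $t$. We introduce
\begin{equation}\label{eq:aux}
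X=t\frac{d}{dt}+b\,,\qquad Y=t-X\,,\qquad|V\rangle=1\,,\qquad\langle W|f=\frac1{\Gamma(a+b)}\int_0^\infty f(t)\,t^{a+b-1}e^{-t}\,dt\,.
\end{equation}
The moments are $Z_p=\langle W|t^p|V\rangle=(a+b)(a+b+1)\cdots(a+b+p-1)$. Testing on monomials one finds
\begin{equation}\label{eq:XY}
XY-YX=X+Y=t\,,\qquad X\,t^p|V\rangle=(b+p)\,t^p|V\rangle\,,\qquad\langle W|t^p\,Y=(a+p)\langle W|t^p\,.
\end{equation}
We further set $g=\epsilon\Delta$ and
\begin{equation}
D=\rho_aX+\rho_bY\,,\qquad E=(1-\rho_a)X+(1-\rho_b)Y\,,
\end{equation}
and combine these operators into
\begin{equation}\label{eq:M}
M_j=D\,n_j+E\,(1-n_j)=t\,\omega_j(\rho_b)+\Delta X\sigma_j^z=t\,\omega_j(\rho_a)-\Delta Y\sigma_j^z\,.
\end{equation}
Then the steady state is
\begin{equation}\label{eq:mpo}
\ness=\frac1{Z_N}\langle W|\left(L_1L_2\cdots L_N\right)_{11}|V\rangle\,,
\end{equation}
with
\begin{equation}\label{eq:L}
L_j=\begin{pmatrix}
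M_j+g(\Gamma_a\delta_{j,1}-\Gamma_b\delta_{j,N})\sigma_j^z&\ igt\,\sigma_j^+&\ -igt\,\sigma_j^-&\ -g^2\sigma_j^z\\
\sigma_j^-&ig&0&0\\
\sigma_j^+&0&-ig&0\\
\sigma_j^z&0&0&0
\end{pmatrix}\,.
\end{equation}

To verify \eqref{eq:mpo}, expand the product using the second expression in \eqref{eq:M}. The upper left entry yields blanks and monomers. An excursion to the index $2$ or $3$ yields a string, and an excursion to the index $4$ yields a dimer. Each tile raises the degree in $t$ by its length minus its order. The operator $X$ of a monomer at site $j$ thus acts on $t^{N-j-k_j}$, and together with the boundary terms it produces the weight $\Delta(r_j-k_j)$. The total power of $t$ is $N-K$, and $Z_{N-K}/Z_N=1/[\Lambda]_K$. We recover \eqref{eq:ness} term by term.

\section{Some implications for the steady state}\label{sec:impl}

We now turn to the two problems of \cite{Z11}. The first is answered by \eqref{eq:map} and the second by \eqref{eq:rank}. In Section~\ref{sec:large} we use the map to the SSEP to control long chains.

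\subsection{Correlation functions and the map to the open SSEP}\label{sec:ssep}

Let $i_1<\ldots<i_k$. By \eqref{eq:F} and \eqref{eq:Psi} the expectation of $\prod_p(n_{i_p}-\rho_b)$ is the coefficient of $\eta_{i_1}\cdots\eta_{i_k}$ in $\Psi$. Strings do not contribute to it, as they have degree one at their end points. The remaining sum over monomers and dimers is the expansion of a tridiagonal determinant,
\begin{equation}\label{eq:corr}
\Big\langle\prod_{p=1}^k(n_{i_p}-\rho_b)\Big\rangle=\frac{\Delta^k}{[\Lambda]_k}\,\det_{1\leq p,q\leq k}\Big[(r_{i_p}-k+p)\,\delta_{p,q}+\epsilon\,\delta_{|i_p-i_q|,1}\Big]\,.
\end{equation}
For $k=1,2$ and $j<l$ this gives
\begin{equation}
\langle n_j\rangle=\rho_b+\Delta\frac{r_j}\Lambda\,,\qquad
\langle n_jn_l\rangle-\langle n_j\rangle\langle n_l\rangle=-\Delta^2\,\frac{(\Lambda-r_j)\,r_l+\Lambda\epsilon^2\delta_{l,j+1}}{\Lambda^2(\Lambda-1)}\,,
\end{equation}
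in agreement with \cite{Z11}, whose effective length is our $\Lambda-1$.

The link to the classical process comes from the operators $D$ and $E$. By \eqref{eq:XY} they satisfy
\begin{equation}
\begin{gathered}
DE-ED=\Delta(D+E)\,,\\
\langle W|\big(\rho_aE-(1-\rho_a)D\big)=a\Delta\langle W|\,,\qquad\big((1-\rho_b)D-\rho_bE\big)|V\rangle=b\Delta|V\rangle\,.
\end{gathered}
\end{equation}
After rescaling $D$ and $E$ by $1/\Delta$ these are the relations of the matrix product ansatz of \cite{DEHP,DLS}. According to that result the diagonal density matrix
\begin{equation}\label{eq:mu}
\mu_N=\frac1{Z_N}\langle W|M_1\cdots M_N|V\rangle
\end{equation}
is the steady state of the open SSEP on $N$ sites with bulk rate one, in which particles enter and leave at rates $\rho_a/a$ and $(1-\rho_a)/a$ on the left and at rates $\rho_b/b$ and $(1-\rho_b)/b$ on the right. For $\Delta=0$ the same is true, since \eqref{eq:mu} is then the Bernoulli measure.

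We call \emph{defects} all contributions to \eqref{eq:mpo} other than the factors $M_j$. Stripped of their powers of $g$ and $t$ they are
\begin{itemize}
\item the caps $\Gamma_a\sigma_1^z$ and $-\Gamma_b\sigma_N^z$, of order $1$,
\item the dimers $-\sigma_j^z\sigma_{j+1}^z$, of order $2$,
\item the strings $J_{j,l}$ covering the sites $j,\ldots,l$, of order $l-j$.
\end{itemize}
Let $\tau$ be a set of non-overlapping defects, $O_\tau$ their tensor product and $K(\tau)$ their total order. In the auxiliary space caps and dimers act as the identity, while a string acts as $t=D+E$. So we delete the sites of the caps and dimers and shrink each string to a single site. This leaves a chain of $N-K(\tau)$ sites. Let $\mu_\tau$ be the marginal of $\mu_{N-K(\tau)}$ obtained by summing over the shrunken strings. It is a probability measure on the sites not covered by $\tau$, and \eqref{eq:mpo} becomes
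\begin{equation}\label{eq:map}
\ness=\sum_\tau\frac{g^{K(\tau)}}{[\Lambda]_{K(\tau)}}\;O_\tau\otimes\mu_\tau\,.
\end{equation}
This is an exact map between the quantum and the classical steady states at finite $N$ and finite $\gamma$. The term $\tau=\emptyset$ is $\mu_N$ itself, and all other terms arise by inserting defects into steady states of shorter classical chains.

Two consequences follow because the defects are traceless. On any set of sites in $\{2,\ldots,N-1\}$ that contains no two neighbours, the joint law of the occupation numbers is exactly that of the SSEP. The coherences are given by a single string,
\begin{equation}\label{eq:coh}
\langle\sigma_j^-\sigma_l^+\rangle=\frac{(2ig)^{l-j}}{2\,[\Lambda]_{l-j}}\quad\text{for }j<l\,,\qquad\text{and in particular}\qquad\langle J_{j,j+1}\rangle=\frac{2g}\Lambda\,.
\end{equation}

\subsection{Operator Schmidt rank}\label{sec:rank}

Cut the chain after site $\ell$, where $1\leq\ell<N$, and put $\ell'=N-\ell$. The operator Schmidt rank is the least number of products $A\otimes B$ of operators on the two parts that sum to $\ness$. We prove that for $\Delta\neq0$ and all $\gamma,\Gamma_a,\Gamma_b>0$
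\begin{equation}\label{eq:rank}
\operatorname{rank}_\ell\ness=4\min(\ell,\ell')\,.
\end{equation}

For $0\leq j<N$ and $2\leq l\leq N+1$ define operators on the sites $1,\ldots,j$ and $l,\ldots,N$ by
\begin{equation}
\langle W|(L_1\cdots L_j)_{11}=\sum_{p=0}^jA_p^{(j)}\langle W|t^p\,,\qquad(L_l\cdots L_N)_{11}|V\rangle=\sum_{q=0}^{N-l+1}B_q^{(l)}\,t^q|V\rangle\,,
\end{equation}
with $A_0^{(0)}=B_0^{(N+1)}=1$. These expansions exist by \eqref{eq:XY}, if we use the last form of \eqref{eq:M} on the left and the second form on the right. In the first row and the first column of $L_j$ all entries are traceless, except for the upper left one which has trace $t$. Hence
\begin{equation}\label{eq:trAB}
\tr_jA_p^{(j)}=A_{p-1}^{(j-1)}\,,\qquad\tr_lB_q^{(l)}=B_{q-1}^{(l+1)}\,,
\end{equation}
where a negative lower index gives zero. Only monomers and dimers contribute to $B_0^{(l)}$, so it is a multiple $x_l$ of $\sigma_l^z\cdots\sigma_N^z$. The coefficients obey $x_l=\Delta b\,x_{l+1}-g^2x_{l+2}$ with $x_{N+1}=1$ and $x_N=g/\Gamma_b$. As $\Delta b=g(\Gamma_b+1/\Gamma_b)$, the solution is geometric. The same computation applies on the left, and we find
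\begin{equation}\label{eq:AB0}
A_0^{(j)}=\Big(-\frac g{\Gamma_a}\Big)^j\sigma_1^z\cdots\sigma_j^z\,,\qquad B_0^{(l)}=\Big(\frac g{\Gamma_b}\Big)^{N-l+1}\sigma_l^z\cdots\sigma_N^z\,.
\end{equation}
These operators are non-zero. Induction with \eqref{eq:trAB} then shows that the $A_p^{(j)}$ are linearly independent for fixed $j$, and likewise the $B_q^{(l)}$ for fixed $l$.

We now sum over the matrix index at the cut. The indices $1$ and $4$ contribute to $Z_N\ness$ the amount
\begin{equation}\label{eq:neutral}
\sum_{p=0}^\ell\sum_{q=0}^{\ell'}Z_{p+q}\,A_p\otimes B_q+\Gamma_a\Gamma_b\sum_{p=0}^{\ell-1}\sum_{q=0}^{\ell'-1}Z_{p+q}\,A_p'\otimes B_q'\,,
\end{equation}
where
\begin{equation}
A_p=A_p^{(\ell)}\,,\qquad B_q=B_q^{(\ell+1)}\,,\qquad A_p'=-\frac g{\Gamma_a}A_p^{(\ell-1)}\sigma_\ell^z\,,\qquad B_q'=\frac g{\Gamma_b}\sigma_{\ell+1}^zB_q^{(\ell+2)}\,.
\end{equation}
By \eqref{eq:AB0} we have $A_0=A_0'$ and $B_0=B_0'$. There are no other linear relations. Indeed, in a relation among $A_1,\ldots,A_\ell,A_0',\ldots,A'_{\ell-1}$ the trace over site $\ell$ forces the coefficients of the $A_p$ to vanish, and the $A_p'$ are independent. The argument on the right is the same. So \eqref{eq:neutral} is described by a coefficient matrix of size $2\ell\times2\ell'$.

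Let $\ell_*=\min(\ell,\ell')$. Keep the rows and columns that belong to unprimed operators with index at most $\ell_*$ and to primed operators with index less than $\ell_*$. The resulting square block of size $2\ell_*$ is the matrix of the quadratic form
\begin{equation}
(f,h)\mapsto\langle W|\left(f^2+\Gamma_a\Gamma_b\,h^2\right)|V\rangle
\end{equation}
on pairs of real polynomials with $\deg f\leq\ell_*$, $\deg h<\ell_*$ and $f(0)=h(0)$. By \eqref{eq:aux} this form is positive definite. Thus \eqref{eq:neutral} has rank $2\ell_*$.

The index $2$ describes strings that cross the cut and contributes
\begin{equation}\label{eq:charged}
\sum_{p=0}^{\ell-1}\sum_{q=0}^{\ell'-1}Z_{p+q+1}\,A_p^+\otimes B_q^-\,,
\end{equation}
with
\begin{equation}
A_p^+=\sum_{j=p+1}^\ell(ig)^{\ell-j+1}A_p^{(j-1)}\sigma_j^+\,,\qquad B_q^-=\sum_{l=\ell+1}^{N-q}(ig)^{l-\ell-1}\sigma_l^-B_q^{(l+1)}\,.
\end{equation}
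Both families are linearly independent, as one sees from the coefficients of $\sigma_\ell^+$ and $\sigma_{\ell+1}^-$. The leading square block of $(Z_{p+q+1})$ is the matrix of the positive definite form $\langle W|tf^2|V\rangle$. Hence \eqref{eq:charged} has rank $\ell_*$. The index $3$ gives its adjoint, which has the same rank. The left factors of the three contributions change the particle number by $0$, $+1$ and $-1$, and the right factors by the opposite amounts. The ranks therefore add, and \eqref{eq:rank} follows.

\subsection{Large $N$ limit}\label{sec:large}

Fix $\gamma,\Gamma_a,\Gamma_b>0$ and $0<\rho_a,\rho_b<1$. Let $P(\bn)=\langle\bn|\ness|\bn\rangle$ be the probability to measure the configuration $\bn\in\{0,1\}^N$. We write $S(\varrho)=-\tr\varrho\log\varrho$ and $S(\varrho\|\mu)=\tr\varrho(\log\varrho-\log\mu)$. The restrictions of $\ness$ and $\mu_N$ to an arbitrary set of sites $I$ are denoted by $\varrho_I$ and $\mu_I$. We prove that there is a constant $c$, independent of $N$, such that
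\begin{align}
\max_{\bn}\left|\frac{P(\bn)}{\mu_N(\bn)}-1\right|&\leq\frac cN\,,\label{eq:ratio}\\
S(\ness\|\mu_N)&\leq\frac cN\,,\label{eq:rel}\\
\max_I\big|S(\varrho_I)-S(\mu_I)\big|&\leq\frac cN\,.\label{eq:ent}
\end{align}

The first step is to compare classical chains of different lengths. By \eqref{eq:XY} every word in $X$ and $Y$ is a non-negative combination of the words $Y^pX^q$, and $\langle W|Y^pX^q|V\rangle=a^pb^q$. Consider products of factors $f=uX+vY$ with $u,v\geq0$. Their value between $\langle W|$ and $|V\rangle$ is then increasing in all coefficients. We write $f\preceq f'$ if both coefficients of $f$ are at most those of $f'$, and set $\kappa=\min(\rho_a,\rho_b,1-\rho_a,1-\rho_b)$. For $f\in\{D,E\}$ we have
\begin{equation}\label{eq:order}
\kappa t\preceq f\preceq t\,,\qquad[X,f]=vt\succeq\kappa f\,,\qquad[f,Y]=ut\succeq\kappa f\,.
\end{equation}
Insert $t=X+Y$ anywhere into a word of $p$ letters $D,E$, and commute $X$ to the right end and $Y$ to the left end. The two ends contribute $a+b$ times the value of the original word, and each of the $p$ commutators contributes at least $\kappa$ times this value. Inserting $D$ or $E$ instead of $t$ costs at most another factor $\kappa$. Since $Z_{p+1}=(a+b+p)Z_p$, it follows that
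\begin{equation}\label{eq:ins}
\mu_{p+1}(\bn)\geq\kappa^2\,\mu_p(\bn')\,,
\end{equation}
whenever $\bn'$ is obtained from $\bn$ by deleting one site.

Now take a set of defects $\tau$ of order $K$ and any $\bn\in\{0,1\}^N$. The weight that $\mu_\tau$ gives to the uncovered part of $\bn$ is a word with one factor $t$ for each string, and there are at most $K$ strings. We bound each such $t$ by $\kappa^{-1}$ times the letter that $\bn$ assigns to the first site of the string. Then we restore the $K$ missing letters with \eqref{eq:ins}. This shows that the weight is at most $\kappa^{-3K}\mu_N(\bn)$. Moreover $[\Lambda]_K\geq\min(1,a+b)^K[N]_K$ and $[N]_K\geq(N!)^{K/N}\geq(N/e)^K$. The term $\varrho_\tau$ of \eqref{eq:map} labelled by $\tau$ therefore obeys, for all $\bn$ and $\bn'$,
\begin{equation}\label{eq:bound}
|\langle\bn|\varrho_\tau|\bn'\rangle|\leq z^{K(\tau)}\mu_N(\bn)\,,\qquad z=\frac{e\,|g|\max(1,\Gamma_a,\Gamma_b)}{\kappa^3\min(1,a+b)\,N}\,.
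\end{equation}

Only caps and dimers contribute to the diagonal. The sum of $z^{K(\tau)}$ over all sets of such defects, including the empty one, is at most
\begin{equation}
\Theta=(1+z)^2(1+z^2)^N=1+O(1/N)\,.
\end{equation}
Thus $|P(\bn)-\mu_N(\bn)|\leq(\Theta-1)\mu_N(\bn)$, which is \eqref{eq:ratio}.

For an off-diagonal element the sites where $\bn$ and $\bn'$ differ are the end points of the strings, so they determine the strings. If these cover $k$ bonds, summing \eqref{eq:bound} over caps and dimers gives $|\langle\bn|\ness|\bn'\rangle|\leq\Theta z^k\mu_N(\bn)$. For given $\bn$ there are at most $\binom{N-1}k$ such configurations $\bn'$. Let $p_\alpha$ and $|\alpha\rangle$ be the eigenvalues and eigenvectors of $\ness$. Using $\log x\leq x-1$ we obtain
\begin{equation}
\begin{split}
S(\ness\|\mu_N)&=\sum_{\alpha,\bn}p_\alpha|\langle\alpha|\bn\rangle|^2\log\frac{p_\alpha}{\mu_N(\bn)}
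\leq\sum_{\bn,\bn'}\frac{|\langle\bn|\ness|\bn'\rangle|^2}{\mu_N(\bn)}-1\\
&\leq\Theta^2(1+z^2)^{N-1}-1\,,
\end{split}
\end{equation}
and this proves \eqref{eq:rel}.

For the entropies we use the identity
\begin{equation}
S(\varrho_I)-S(\mu_I)=-S(\varrho_I\|\mu_I)-\sum_{\tau\neq\emptyset}\sum_{\bn}\langle\bn|\varrho_\tau|\bn\rangle\log\mu_I(\bn)\,.
\end{equation}
Relative entropy does not increase under partial traces \cite{OP}, so the first term is bounded by \eqref{eq:rel}. In the second term $\tau$ consists of caps and dimers. Flipping one site covered by $\tau$ reverses the sign of $\langle\bn|\varrho_\tau|\bn\rangle$. By \eqref{eq:order} it changes $\log\mu_I(\bn)$ by at most $\log(1/\kappa)$. Pairing the configurations in this way and using \eqref{eq:bound}, we bound the second term by $\frac12(\Theta-1)\log(1/\kappa)$. This establishes \eqref{eq:ent}.

The estimate \eqref{eq:ratio} is uniform in the configuration and so applies to events of arbitrarily small probability. Every large deviation statement for the occupation numbers under $\mu_N$ therefore holds for the quantum chain with the same rate. In particular, for $\rho_a\neq\rho_b$ a density profile $\rho(x)$ is observed with probability $e^{-N\mathcal F[\rho]+o(N)}$, where $\mathcal F$ is the functional of Derrida, Lebowitz and Speer \cite{DLS},
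\begin{equation}
\mathcal F[\rho]=\int_0^1dx\left(\rho\log\frac\rho\varphi+(1-\rho)\log\frac{1-\rho}{1-\varphi}+\log\frac{\varphi'}{\rho_b-\rho_a}\right)\,.
\end{equation}
Here $\varphi$ is the monotone solution of $\rho=\varphi+\varphi(1-\varphi)\varphi''/\varphi'^2$ with $\varphi(0)=\rho_a$ and $\varphi(1)=\rho_b$. In the same way \eqref{eq:ent} shows that the quantum mutual information between any two disjoint regions equals its SSEP value up to $O(1/N)$.

We end with two remarks on sharpness. For $\Delta\neq0$ the rate in \eqref{eq:rel} cannot be improved. The Gibbs variational principle and the Golden-Thompson inequality give $S(\varrho\|\mu)\geq\tr\varrho G-\log\tr\mu e^G$ for Hermitian $G$ \cite{OP}. Take $G=y\sum_{j\text{ odd}}J_{j,j+1}$ with $y=2g/\Lambda$. The diagonal elements of $e^{yJ_{j,j+1}}$ are at most $\cosh y\leq e^{y^2/2}$, so \eqref{eq:coh} yields $S(\ness\|\mu_N)\geq2g^2\lfloor N/2\rfloor/\Lambda^2$. Also, the condition on the densities cannot be dropped from \eqref{eq:ratio}. For $\rho_b=0<\rho_a$ and the fully occupied chain \eqref{eq:corr} gives $P/\mu_N=(1+\Gamma_a\Gamma_b)(1+\Gamma_b^2)^{-N}$.

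\section{Conclusions}\label{sec:conc}

We have obtained the steady state of the boundary driven XX chain with dephasing to all orders in the driving, as the sum over tilings \eqref{eq:ness} and as the matrix product \eqref{eq:mpo}. The derivation rests on the commutator \eqref{eq:key}. It supplies a charge whose diagonal part is constant on each level, which is what the method of \cite{Frassek} requires. Neither the Bethe equations nor the R-matrix of the Hubbard model were used.

The solution gives the density correlations of every order \eqref{eq:corr}, the exact map \eqref{eq:map} to steady states of the open SSEP and the Schmidt rank \eqref{eq:rank} conjectured in \cite{Z11}. For long chains it transfers the large deviations and the entropies of the classical steady state to the quantum one.

Two parts of the spectral problem are not covered. We have not treated the operators that anticommute with the parity, and for $a+b\in\{1,\ldots,N-1\}$ the map \eqref{eq:U} has vanishing denominators on some levels $m\geq1$. Neither restriction affects the steady state.

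The exact formulas remain valid when $\gamma$ is of order $1/N$, where transport crosses over from ballistic to diffusive. The defects then have finite weight and the estimates of Section~\ref{sec:large} do not apply. It would be worthwhile to extract the large deviation functional of this regime from \eqref{eq:mpo}. Another natural question is whether the construction can be deformed by a counting field, so as to give the statistics of the current at finite $N$.

\appendix

\section{Derivation of the Grassmann representation}\label{app:grass}

We derive \eqref{eq:H} and \eqref{eq:dict}. For a monomial $w=\prod_j\xi_j^{u_j}\bxi_j^{v_j}$ let $\hat w=\prod_j(c_j^\dagger)^{u_j}c_j^{v_j}$. The linear extension of $w\mapsto\hat w$ is normal ordering. We declare the monomials orthonormal, so that $\partial_j$ and $\bar\partial_j$ are the transposes of $\xi_j$ and $\bxi_j$. Then $T$, $d_j$ and $s_j$ are real and symmetric. If the Heisenberg generator acts as $\cL^*\hat w=\widehat{\mathcal Kw}$, then \eqref{eq:F} gives $F(\cL\varrho)=\mathcal K^{T}F(\varrho)$. We compute $\mathcal K$ on even monomials.

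The derivation $i[H,\,\cdot\,]$ sends $c_j^\dagger$ to $i(c_{j-1}^\dagger+c_{j+1}^\dagger)$ and $c_j$ to $-i(c_{j-1}+c_{j+1})$. It preserves normal order and contributes $iT$. Dephasing at site $j$ acts as $-\gamma[n_j,[n_j,\hat w]]=-\gamma(u_j-v_j)^2\hat w$ and contributes $-\gamma s_j$.

For the reservoirs note that $\sigma_1^-=c_1$ and $\sigma_N^-=\Pi c_N$. The parity drops out when acting on even operators, so at both ends we may take the jump operators $L=c_j,c_j^\dagger$. Write $\hat w=\pm O_jO'$ with $O_j\in\{1,c_j,c_j^\dagger,n_j\}$ and $O'$ a product of fermions on the other sites. If $O_j$ is even, then $O'$ commutes with $L$, and a reservoir with parameters $\Gamma,\rho$ acts by $1\mapsto0$ and $n_j\mapsto2\Gamma(\rho-n_j)$. If $O_j$ is odd, then $L^\dagger O_jL=0$ and $\{L^\dagger L,O_j\}=O_j$, so the reservoir multiplies $\hat w$ by $-\Gamma$. Its contribution to $\mathcal K$ is thus $-\Gamma d_j+2\Gamma\rho\,\eta_j^T$. Transposing the sum of all terms gives \eqref{eq:H}.

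Next let $\varrho_1$ and $\varrho_2$ be even operators on two adjacent intervals, and split $w=w_1w_2$ accordingly. The trace of $(\varrho_1\otimes\varrho_2)\hat w$ vanishes unless $w_1$ and $w_2$ are both even. In that case the Jordan-Wigner strings of $\hat w_2$ cancel on the first interval and the trace factorises. Hence $F(\varrho_1\otimes\varrho_2)=F(\varrho_1)F(\varrho_2)$, with $F$ on the right computed on each interval separately.

On a single site $F(1-n_j)=1$ and $F(n_j)=1+\eta_j$, which gives the first two relations in \eqref{eq:dict}. On the interval $j,\ldots,l$ we have
\begin{equation}
c_j^\dagger c_l=\sigma_j^+\prod_{j<p<l}(1-2n_p)\,\sigma_l^-\,,\qquad\tr(1-2n)=0\,,\qquad\tr(1-2n)n=-1\,.
\end{equation}
For $\varrho=\sigma_j^\mp\sigma_l^\pm$ only the monomial with $\eta_p$ on every interior site survives in \eqref{eq:F}, so that
\begin{equation}
\begin{split}
F(\sigma_j^-\sigma_l^+)&=\xi_j\prod_{j<p<l}(-\eta_p)\,\bxi_l=\prod_{p=j}^{l-1}(\xi_p\bxi_{p+1})\,,\\
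F(\sigma_j^+\sigma_l^-)&=\xi_l\prod_{j<p<l}(-\eta_p)\,\bxi_j=\prod_{p=j}^{l-1}(\xi_{p+1}\bxi_p)\,.
\end{split}
\end{equation}
In the expansion of $\beta_j\cdots\beta_{l-1}$ every mixed term contains some variable twice. Therefore $\beta_j\cdots\beta_{l-1}=F(\sigma_j^-\sigma_l^+)+(-1)^{l-j}F(\sigma_j^+\sigma_l^-)$, which is the last relation in \eqref{eq:dict}.

\section{Uniqueness of the steady state}\label{app:uni}

For completeness we show that the kernel of $\cL$ is one-dimensional. The generator commutes with $[n_{\rm tot},\,\cdot\,]$, where $n_{\rm tot}=\sum_jn_j$. We may thus consider operators with $[n_{\rm tot},\varrho]=\nu\varrho$ for each integer $\nu$ separately. For Hermitian $L$ one has $\cD[L]=-\frac12[L,[L,\,\cdot\,]]$, and so
\begin{equation}
\sum_j\cD[n_j]=\frac1N\,\cD[n_{\rm tot}]+\sum_j\cD[n_j-n_{\rm tot}/N]\,.
\end{equation}
In the sector $\nu$ it follows that $\cL=\cL'-\gamma\nu^2/N$, where $\cL'$ is again a Lindblad generator. The eigenvalues of $\cL'$ have non-positive real part. Hence the kernel of $\cL$ lies in the sector $\nu=0$ and consists of even operators.

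Suppose now that $\cH_0f=0$. The operator $iT$ is anti-Hermitian and $s_j,d_j\geq0$. Taking the real part of $\langle f,\cH_0f\rangle=0$ gives $s_jf=d_1f=d_Nf=0$, and then also $Tf=0$. In particular $f$ does not depend on the variables at site $1$. If $f$ is independent of the sites $1,\ldots,j$, the part of $Tf$ that involves site $j$ is $(\xi_j\partial_{j+1}-\bxi_j\bar\partial_{j+1})f$. Its vanishing shows that $f$ is independent of site $j+1$ as well. By induction $f$ is constant.

The component of lowest level of a non-zero null vector of $\cH_\Delta$ is a null vector of $\cH_0$, and is therefore a constant. So a null vector of $\cL$ is determined by its trace. A Lindblad generator in finite dimension always has a stationary density matrix, and this must be the operator defined by \eqref{eq:Psi}.

\end{document}
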